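# Free idempotent selfdistributive groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The word problem for the laws $x*(y*z)=(x*y)*(x*z)$ and $x*x=x$ is shown to be unsolvable, already for terms in two variables. Closed walks in a finite graph are encoded by factorizations in a free group, and these by pairs of terms. In this way, the word problem of an arbitrary finitely presented group is reduced to that of the free idempotent left distributive groupoid on two generators. As a consequence, this groupoid is not residually finite.

## 0. Introduction

Selfdistributive operations were noticed by C. S. Peirce [20], and the study of selfdistributive quasigroups began with [3]. Every left distributive quasigroup satisfies the two laws
$$x*(y*z)=(x*y)*(x*z),\qquad x*x=x,$$
and so does the conjugation $x*y=xyx^{-1}$ in every group. Groupoids satisfying these laws are now called *spindles*. When divisions are available, there is a rich structure theory. It is surveyed in [23], and the solution of Soublin's problem on hamiltonian quasigroups by Herbera, Kepka and Němec [9] is an example of what it can do. Much less is known about the consequences of the two laws alone.

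Four word problems arise in this area, according to whether idempotency and left division are added to left distributivity. Three of them are solvable. For left distributivity alone, this is a theorem of Laver [14] and Dehornoy [5]; the proof in [14] uses a large cardinal and the proof in [5] does not. If left division is present, with or without idempotency, the free algebras have simple descriptions in terms of free groups (see [12] and [7]). The remaining case is that of spindles.

Drápal, Kepka and Musílek [8] and Larue [13] discovered that free spindles do not embed into groups. For instance, the identity
$$((x*y)*y)*(x*z)=(x*y)*((y*x)*z)$$
holds for conjugation but does not follow from the two laws. Larue [13] and Jedlička [11] gave criteria that separate some pairs of terms (see also [22]), but no general method was found. The word problem for spindles is left open in the last section of Dehornoy's survey [7]. The purpose of this paper is to settle it.

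We prove that **no algorithm decides whether two terms in two variables are equal in all spindles** (6.1 and 6.2). One variable would not do, since one-generated spindles are trivial. The identities that we construct hold for conjugation and in all left distributive quasigroups. Thus it is undecidable even whether an identity of group conjugation follows from the two laws.

The proof has two parts. First, we show that it is undecidable whether two factorizations in a free group become Hurwitz equivalent after sufficiently many copies of a fixed factorization are put in front of them. Second, we express this statement, with its unbounded number of copies, by a single identity. Idempotency makes the second step possible, through 2.2.

Several tools are borrowed. The monoid of 1.3 is standard (cf. [6]). The description of factorizations by erasing letters follows Orevkov [17], [18], [19], whose results on Hurwitz equivalence concern 3-braids; we prove the version for free groups that we need. Hurwitz equivalence is known to be undecidable in a direct product of two free groups [15], but in a free group it is decidable by 3.3, so that result does not help here. The simulation by changes of one letter between two neighbours was suggested by [24], and the graphs of 1.5 by [2]. The spindle in 5.3 is a non-commutative form of the module extensions of [1].

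Section 1 fixes the notation. Section 2 collects properties of the monoid attached to a spindle, and Section 3 describes this monoid for free quandles by means of marked words. In Section 4, walks in a graph are encoded by marked words. Section 5 contains the transfer to identities in two variables. The main results are assembled in Section 6.

## 1. Preliminaries

**1.1 (Spindles).** The groupoid operation is always written $*$, and juxtaposition is reserved for monoids and groups. The free spindle on a set $X$ is denoted by $F(X)$. Its *word problem* is to decide whether two given terms over $X$ are equal in $F(X)$. A *quandle* is a spindle whose left translations are bijective. Subquandles are closed under $*$ and left division.

**1.2 (Free groups).** Let $G(X)$ be the free group on $X$, with $g*h=ghg^{-1}$. The conjugates of the elements of $X$ form a quandle $Q(X)$, generated by $X$. The natural homomorphism $F(X)\to Q(X)$ is written $a\mapsto\bar a$. We often use the fact that the centralizer of $x\in X$ consists of the powers of $x$.

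**1.3 (Structure monoids).** For a spindle $S$, let $M(S)$ be the monoid generated by the set $S$ subject to the relations
$$ab=(a*b)a\qquad(a,b\in S).$$
The letters of a word representing an element of $M(S)$ are called its *factors*. An application of a defining relation is also known as a Hurwitz move.

The monoid acts on $S$ by endomorphisms:
$$(a_1\cdots a_n)*b=a_1*(\cdots*(a_n*b)).$$
Hence it also acts on itself, factor by factor: $\mu*(b_1\cdots b_m)=(\mu*b_1)\cdots(\mu*b_m)$.

Homomorphisms of spindles induce homomorphisms of their monoids. In particular, we have $\mu\mapsto\bar\mu$ from $M(F(X))$ to $M(Q(X))$. The *value* of an element of either monoid is the product of its factors in $G(X)$.

**1.4 (Graphs).** A *graph* is a finite non-empty set $C$ with a reflexive and symmetric relation $\sim$ of *adjacency*. A *walk* is a sequence $(c_0,\dots,c_n)$ in which consecutive terms are adjacent. *Homotopy* of walks is generated by the replacements
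$$(c,c)\leftrightarrow(c),\qquad (d,c,e)\leftrightarrow(d,e)\quad\text{for pairwise adjacent }d,c,e.$$
The homotopy classes of closed walks at a vertex $o$ form the *fundamental group* of the graph.

**1.5 Lemma.** *Every finitely presented group is the fundamental group of a connected graph in which all closed walks with at most four steps are null-homotopic.*

*Proof.* The group is the fundamental group of a finite connected simplicial complex $K$. Let $C$ be the set of simplices of $K$, two of them being adjacent if one contains the other. The fundamental group of this graph is the edge-path group of the barycentric subdivision of $K$, hence it is the given group.

Consider a closed walk with four steps; shorter walks are padded by repetitions. Its distinct maximal terms are pairwise non-adjacent. So either there is just one of them, or there are two, lying opposite each other and having a common face. The walk therefore lies in a simplex or in the union of two intersecting simplices, and both are contractible. ∎

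## 2. Structure monoids

**2.1 Lemma.** *Let $S$ be a spindle, $M=M(S)$ and $\mu,\nu,\pi,\rho\in M$. Then:*

(i) *$\mu\nu=(\mu*\nu)\mu$. In particular, $M\mu$ is a two-sided ideal, and any two elements have a common left multiple.*

(ii) *$\mu*\mu=\mu$.*

(iii) *If $\pi\mu=\pi\nu$ then $\pi\rho\mu=\pi\rho\nu$, and $\pi\mu^k=\pi\nu^k$ for every $k\ge0$.*

(iv) *If $\mu\pi=\nu\pi$ then $\pi\mu=\pi\nu$.*

*Proof.* (i) Use induction on the numbers of factors.

(ii) For one factor, this is idempotency. If it holds for $\mu$ and $\nu$ then
$$(\mu\nu)*(\mu\nu)=\mu*((\nu*\mu)\nu)=\mu*(\nu\mu)=(\mu*\nu)\mu=\mu\nu .$$

(iii) We have $\pi\rho\mu=(\pi*\rho)\pi\mu=(\pi*\rho)\pi\nu=\pi\rho\nu$. The second assertion follows by induction.

(iv) By (i) and (ii), $\pi*(\mu\pi)=(\pi*\mu)\pi=\pi\mu$, and similarly for $\nu$. ∎

In the next lemma, the exponent $k$ occurs in the hypothesis but not in the conclusion. This is the source of the unsolvability.

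**2.2 Lemma.** *If $\pi\mu=\pi\nu$ and $\mu^k*\mu=\mu^k*\nu$ for some $k$, then $\pi*\mu=\pi*\nu$.*

*Proof.* By 2.1(ii) and (iii),
$$\pi*\nu=(\pi\nu^k)*\nu=(\pi\mu^k)*\nu=(\pi\mu^k)*\mu=\pi*\mu .\qquad∎$$

**2.3 Lemma.** *Let $x\in X$ and $\mu,\nu\in M(F(X))$. If $\mu*x=\nu*x$ then $\mu x^i=\nu x^j$ for some $i,j\ge0$.*

*Proof.* On $M(F(X))\times X$, identify $(\mu,x)$ with $(\nu,x)$ whenever $\mu x^i=\nu x^j$ for some $i,j$. Define an operation on the classes by
$$[\mu,x]*[\nu,y]=[(\mu*x)\nu,\,y].$$
It is well defined. It is left distributive by the relations in 1.3, and idempotent since $(\mu*x)\mu=\mu x$.

Let $f$ be the homomorphism from $F(X)$ to this spindle with $f(x)=[1,x]$. The map $[\mu,x]\mapsto\mu*x$ is a homomorphism and a left inverse of $f$. Induction on the number of factors now gives $f(\mu*x)=[\mu,x]$, and the assertion follows. ∎

The following facts are in the spirit of [8] and [13].

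**2.4 Lemma.**

(i) *Let $S=F(X)$ or $S=Q(X)$. If $\mu,\nu\in M(S)$ have the same value then $\xi\mu=\xi\nu$ for some $\xi\in M(S)$.*

(ii) *If $a,b\in F(X)$ and $\bar a=\bar b$ then $\xi*a=\xi*b$ for some $\xi\in M(F(X))$.*

(iii) *For every $c\in Q(X)$ there is $\xi\in M(F(X))$ such that $\bar\xi*c$ lies in the image of $F(X)$.*

*Proof.* (i) Write $\mu\equiv\nu$ if $\xi\mu=\xi\nu$ for some $\xi$. By 2.1(iii), this is a congruence of $M(S)$. The quotient is clearly left cancellative, and it is right cancellative by 2.1(iv).

By Ore's theorem [4], a cancellative monoid in which any two elements have a common left multiple embeds into a group. So the quotient embeds into a group $\Gamma$. The resulting map $S\to\Gamma$ turns $*$ into conjugation, and so it is determined by its restriction to $X$. Therefore it factors through $G(X)$, and elements with the same value are congruent.

(ii) Write $a=\mu*x$ and $b=\nu*y$ with $x,y\in X$. Then $x=y$, and $\mu x^i$ and $\nu x^j$ have the same value for suitable $i,j\ge0$. By (i), $\xi\mu x^i=\xi\nu x^j$ for some $\xi$. Apply both sides to $x$.

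(iii) In $G(X)$ we have $hg^{-1}=g^{-1}(g*h)$. Hence the elements $g^{-1}h$, where $g,h$ are values of elements of $M(F(X))$, form a subgroup. This subgroup contains $X$. Thus $c=(g^{-1}h)*x$ for such $g,h$ and some $x\in X$, and we take $\xi$ with value $g$. ∎

For $\mu\in M=M(S)$, put
$$\operatorname{Div}(\mu)=\{a\in S\mid \mu^k\in Ma\text{ for some }k\}.$$
If $S=F(X)$ or $S=Q(X)$, we call $\mu$ *full* when $X\subseteq\operatorname{Div}(\mu)$.

**2.5 Lemma.**

(i) *$\operatorname{Div}(\mu)$ contains all factors of $\mu$.*

(ii) *If $a\in\operatorname{Div}(\mu)$, then $b\in\operatorname{Div}(\mu)$ if and only if $a*b\in\operatorname{Div}(\mu)$.*

(iii) *If $\mu$ is full then, for every $\xi\in M$, some power of $\mu$ lies in $M\xi$.*

*Proof.* By 2.1(i), $M\xi$ is an ideal and $M\xi M\eta\subseteq M\xi\eta$. Consequently, $M\xi$ contains a power of $\mu$ if and only if all factors of $\xi$ are in $\operatorname{Div}(\mu)$. Taking $\xi=\mu$ gives (i), and taking $\xi=ab=(a*b)a$ gives (ii). If $\mu$ is full then $\operatorname{Div}(\mu)=S$ by (ii), whence (iii). ∎

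**2.6 Proposition.** *Let $\mu,\nu,\theta\in M(F(X))$. If $\mu$ is full, $\bar\mu=\bar\nu$ and $\theta\mu=\theta\nu$, then $\theta*\mu=\theta*\nu$.*

*Proof.* Fix words for $\mu$ and $\nu$, and a finite chain of Hurwitz moves over $Q(X)$ joining their images. By 2.4(iii) and the existence of common left multiples, there is one $\xi$ such that, for every factor $c$ occurring in the chain, $\bar\xi*c$ has a preimage $\hat c\in F(X)$.

Consider the following finitely many pairs of elements of $F(X)$:

- $\hat c*\hat d$ and $\widehat{c*d}$, for every move $cd\leftrightarrow(c*d)c$ in the chain;
- $\xi*a$ and $\hat{\bar a}$, for every factor $a$ of the two fixed words.

The members of each pair have the same image in $Q(X)$. By 2.4(ii), again taking a common left multiple, they become equal after the action of one element $\eta$. The chain then lifts to $F(X)$ and yields $(\eta\xi)*\mu=(\eta\xi)*\nu$.

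By 2.5(iii), some $\mu^k$ is a left multiple of $\eta\xi$. Hence $\mu^k*\mu=\mu^k*\nu$, and 2.2 applies. ∎

## 3. Marked words

In this section, a *word* is a finite, not necessarily reduced, sequence of *positive* letters $x\in X$ and *negative* letters $x^{-1}$. Its *value* is the element of $G(X)$ that it represents.

A *marking* of a word is a set of occurrences of positive letters whose erasure leaves a word of value $1$. We show these letters by dots, and a word with a marking is a *marked word*. The *residue* of a segment of a marked word is its value after the dotted letters have been erased.

Two markings of one word are related by a *slide* if they differ in the position of exactly one dot. They are *connected* if they are joined by a sequence of slides. Suppose that two markings are related by a slide, and erase their common dots. We obtain a word $w_1xw_2xw_3$ in which the two displayed letters are the positions of the moving dot; these letters are equal, by exponent sums. Since $w_1w_2xw_3=w_1xw_2w_3$ in $G(X)$,
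$$\text{the value of }w_2\text{ is a power of }x.\tag{S}$$

Let $\dot x_1,\dots,\dot x_m$ be the dotted letters of a marked word $w$, from left to right. Let $g_i$ be the residue of the initial segment preceding $\dot x_i$. Put
$$\Phi(w)=(g_1*x_1)\cdots(g_m*x_m)\in M(Q(X)).$$
Then $\Phi(ww')=\Phi(w)\Phi(w')$ for marked words $w,w'$. The element $\Phi(w)$ has the same value as the underlying word of $w$.

**3.1 Lemma.**

(i) *$\Phi$ is not changed by a slide, nor by inserting or deleting an undotted pair $xx^{-1}$ or $x^{-1}x$.*

(ii) *If $w=w_1\dot xw_2$ and $h$ is the value of the underlying word of $w_1$, then $\Phi(w)=(h*x)\Phi(w_1w_2)$.*

*Proof.* (i) Only slides need a comment. Use the notation of (S) and put $c=w_1*x$. With the dot in the left position, this dot and the dots between the two positions contribute $c\mu$ for some $\mu$. With the dot in the right position, they contribute $(c*\mu)c$, by (S). The other factors are the same.

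(ii) Let $\mu$ be the product of the factors coming from the dots of $w_1$, and let $g$ be the residue of $w_1$. Then $h$ is the value of $\mu$ multiplied by $g$, so that $\mu\,(g*x)=(h*x)\mu$. ∎

Denote by $[w]$ the set of classes of connected markings of a word $w$.

**3.2 Lemma.** *Let $w$ arise from $v$ by inserting a pair $xx^{-1}$ or $x^{-1}x$. Then the natural map $[v]\to[w]$ is bijective.*

*Proof.* Markings and slides are invariant under cyclic rotation. We may therefore assume that the pair stands at the beginning of $w$. Denote the position of its positive letter by $0$.

A marking of $w$ is either a marking of $v$, or has the form $E\cup\{0\}$, where erasing $E$ from $v$ leaves a word of value $x$. By a *completion* of $E$ we mean a marking of $v$ obtained by adding one dot to $E$. A completion exists: add the letter $x$ that survives a free reduction. The completions of $E$ are exactly the markings of $v$ related to $E\cup\{0\}$ by a slide, and any two of them are connected in $v$. In particular, our map is onto.

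For injectivity, it remains to show the following. If $E\cup\{0\}$ and $E'\cup\{0\}$ are related by a slide, then $E$ and $E'$ have completions connected in $v$.

Erase $E\cap E'$ from $v$. We get $v_1yv_2yv_3$, with the two positions of the moving dot displayed, and $v_2$ has value $y^j$ for some $j\in\mathbb Z$. The word $v_1y^{j+1}v_3$ has value $x$. Choose a letter $x$ surviving its free reduction.

If this letter lies in $v_1$ or $v_3$, it completes both $E$ and $E'$, and the two completions are related by a slide. Otherwise $y=x$ and $v_1y^jv_3$ has value $1$. Then $E\cup E'$ is a common completion. ∎

**3.3 Proposition.** *Two markings of the same word have the same image under $\Phi$ if and only if they are connected.*

*Proof.* One implication is 3.1(i). For the other, write $\simeq$ for the equivalence of marked words generated by the operations in 3.1(i).

Let $w_0$ be the reduced form of a word $w$. By 3.2, every sequence of cancellations from $w$ to $w_0$ gives a bijection $[w_0]\to[w]$. This bijection does not depend on the sequence, by induction on the length of $w$. Indeed, two disjoint cancellations commute. Two overlapping ones, inside $xx^{-1}x$ or $x^{-1}xx^{-1}$, lead to the same word $v$, and the two images of a marking of $v$ are equal or related by a slide.

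Thus every marked word determines a class in $[w_0]$, and this class is invariant under $\simeq$. It follows that $\simeq$-equivalent markings of the same word are connected.

The $\simeq$-classes form a monoid under concatenation. For $c=g*x\in Q(X)$, let $\Psi(c)$ be the class of $g\dot xg^{-1}$. This is well defined, because $x\dot xx^{-1}\simeq\dot xxx^{-1}\simeq\dot x$. If $u$ is a marked word, one slide and some cancellations give
$$(gxg^{-1})\,u\,(gx^{-1}g^{-1})(g\dot xg^{-1})\simeq(g\dot xg^{-1})\,u\,(gx^{-1}g^{-1})(gxg^{-1})\simeq(g\dot xg^{-1})\,u .$$
Hence $\Psi(c*d)\Psi(c)=\Psi(c)\Psi(d)$, and $\Psi$ extends to a homomorphism on $M(Q(X))$.

Finally, $w\simeq(g_1\dot x_1g_1^{-1})\cdots(g_m\dot x_mg_m^{-1})$ in the notation used to define $\Phi$. So $\Psi\Phi(w)$ is the class of $w$. Marked words with the same image under $\Phi$ are therefore $\simeq$-equivalent. ∎

**3.4 Example.** The word $xyx^{-1}yxy^{-1}$ has just two markings, namely $x\dot yx^{-1}y\dot xy^{-1}$ and $\dot xyx^{-1}\dot yxy^{-1}$. They are not connected, so their images
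$$\rho=(x*y)(y*x),\qquad\sigma=((x*y)*y)\,x$$
are different. This pair underlies the identity quoted in the introduction. One more factor removes the difference. For arbitrary elements $x,y$ of any spindle we have
$$\rho y=(x*y)\,y\,x=((x*y)*y)(x*y)\,x=\sigma y .$$

## 4. Walks and factorizations

Throughout this section, $C$ is a graph as in 1.5 and $o\in C$ is fixed.

For a subquandle $B$ of $Q(Y)$ and $\omega,\omega'\in M(Q(Y))$, write $\omega\approx_B\omega'$ if $\xi\omega=\xi'\omega'$ for some (possibly empty) products $\xi,\xi'$ of elements of $B$. This is an equivalence by 2.1(i).

**4.1** For every $c\in C$, take four letters $a_c,b_c,a'_c,b'_c$, said to be of *type* $c$. Let $Y_0$ be the set of all these letters, and put $Y=Y_0\cup\{\kappa\}$. A prime on a word or a set denotes the involution that interchanges primed and unprimed letters.

The *blocks of type $c$* are the words
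$$a_cb_c\,a'_c\,b_c^{-1}a_c^{-1},\qquad a_cb_c\,a_d\,b_c^{-1}a_c^{-1}\quad(d\sim c),\qquad a_c\,b'_c\,a_c^{-1}.$$
Let $A_0\subseteq Q(Y)$ be the set of values of all blocks, and put $A=A_0\cup(\kappa*A_0')$. Let $H$ be the subgroup and $B$ the subquandle generated by $A$. Thus $B$ consists of the $H$-conjugates of the elements of $A$. Let $\lambda_0\in M(Q(Y))$ be the product of all elements of $A$ in some order. We abbreviate $\approx_B$ to $\approx$.

**4.2 Lemma.** *If $\omega\approx\omega'$ and $\omega,\omega'$ have the same value, then $\lambda_0^k\omega=\lambda_0^k\omega'$ for some $k$.*

*Proof.* The elements of $A$ are reduced words $h\ell h^{-1}$ with $h$ positive and $\ell\in Y$. No word $h\ell$ is an initial segment of any of the conjugating words $h$. Hence the middle letters never cancel in a reduced product of elements of $A^{\pm1}$. So $A$ is a free basis of $H$, and $B$ is a copy of $Q(A)$.

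Let $\xi\omega=\xi'\omega'$ with $\xi,\xi'\in M(B)$. Then $\xi$ and $\xi'$ have the same value, and 2.4(i) gives $\eta\xi=\eta\xi'$ in $M(B)$ for some $\eta$. Thus $\eta\xi\omega=\eta\xi\omega'$. Since $\lambda_0$ is full in $M(B)$, one of its powers is a left multiple of $\eta\xi$. ∎

The word $T_c=a_cb_ca'_cb_c^{-1}b'_ca_c^{-1}$ is the reduced product of the first and the last block displayed in 4.1. We put dots on it in two ways:
$$O_c=\dot a_c\,\dot b_c\,a'_c\,b_c^{-1}b'_c\,a_c^{-1},\qquad Z_c=a_c\,b_c\,\dot a'_c\,b_c^{-1}\dot b'_c\,a_c^{-1}.$$
The residue of $Z_c$ is $1$. The residue of $O_c$ is $a'_cb_c^{-1}b'_ca_c^{-1}$, and it is inverse to the residue of $O'_c$.

For a walk $\gamma=(c_0,\dots,c_n)$ with $n\ge1$, we therefore have the marked words
$$W(\gamma)=O_{c_0}O_{c_1}\cdots O_{c_{n-1}}O_{c_n}\ \dot\kappa\ O'_{c_n}O'_{c_{n-1}}\cdots O'_{c_1}O'_{c_0},$$
$$W^\circ(\gamma)=O_{c_0}Z_{c_1}\cdots Z_{c_{n-1}}O_{c_n}\ \dot\kappa\ O'_{c_n}Z'_{c_{n-1}}\cdots Z'_{c_1}O'_{c_0}.$$
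They have the same underlying word.

**4.3 Lemma.**

(i) *If $\gamma$ is a closed walk at $o$ then $\Phi(W^\circ(\gamma))\approx\Phi(W(o,o))$.*

(ii) *If the walk $\delta$ arises from $\gamma$ by inserting a vertex $c$ between two consecutive terms $d$ and $e$, then $\Phi(W(\gamma))\approx\Phi(W(\delta))$.*

*Proof.* By 3.1(ii), the $\approx$-class is preserved when we insert or delete a dotted letter $\dot\ell$ after an initial segment of value $h$, provided that $h*\ell\in B$.

The value of $T_e$ lies in the subgroup generated by $A_0$. This remains true if a letter $a_c$ with $c\sim e$ is inserted after its second letter. So, in all words below, an initial segment that ends at the boundary of a word $T_e$ or $T'_e$ has its value in $H$ if it ends before $\kappa$, and in $H\kappa$ otherwise. It follows that these operations preserve the $\approx$-class:

(a) inserting or deleting $Z_c$ at such a boundary to the left of $\kappa$, or $Z'_c$ to the right of $\kappa$;

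(b) for $c\sim e$, inserting or deleting $\dot a_c$ after the second letter of $T_e$, or $\dot a'_c$ after the second letter of $T'_e$.

For (a), delete the two dotted letters and then cancel what is left. Assertion (i) follows at once.

To prove (ii), start with $W(\gamma)$. Insert $Z_c$ between $O_d$ and $O_e$, and $Z'_c$ between $O'_e$ and $O'_d$. Then insert $\dot a_c$ into $O_e$ and $\dot a'_c$ into $O'_d$, as in (b).

Omit the subscript $c$, and disregard the two initial dotted letters of $O_e$ and of $O'_d$. The segment from $Z_c$ to the last inserted letter then has the form
$$\underset1a\ \underset2b\ \underset3{a'}\ b^{-1}\ \underset4{b'}\ a^{-1}\ \ \underset5a\ \ J\ \ \underset6{a'}\ \underset7{b'}\ \underset8a\ b'^{-1}\ \underset9b\ a'^{-1}\ \ \underset{10}{a'},$$
where $J$ has residue $1$. We move the dots on the ten numbered letters as follows.

| dots | undotted letters outside $J$ |
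|---|---|
| 3, 4, 5, 8, 9, 10 | $a\,b\,b^{-1}a^{-1}a'\,b'\,b'^{-1}a'^{-1}$ |
| 1, 3, 4, 8, 9, 10 | $b\,b^{-1}a^{-1}a\,a'\,b'\,b'^{-1}a'^{-1}$ |
| 1, 3, 4, 6, 8, 9 | $b\,b^{-1}a^{-1}a\,b'\,b'^{-1}a'^{-1}a'$ |
| 1, 2, 3, 4, 6, 8 | $b^{-1}a^{-1}a\,b'\,b'^{-1}b\,a'^{-1}a'$ |
| 1, 2, 3, 6, 7, 8 | $b^{-1}b'\,a^{-1}a\,b'^{-1}b\,a'^{-1}a'$ |
| 1, 2, 3, 5, 6, 7 | $b^{-1}b'\,a^{-1}a\,b'^{-1}b\,a'^{-1}a'$ |
| 1, 2, 5, 6, 7, 10 | $a'\,b^{-1}b'\,a^{-1}a\,b'^{-1}b\,a'^{-1}$ |

The first row is the marking that we have. Every word in the right column has value $1$, and consecutive rows differ in one dot. So these are slides. In the last row, $Z_c$ and $Z'_c$ have become $O_c$ and $O'_c$. Deleting the dotted letters 5 and 10 by (b), we obtain $W(\delta)$. ∎

We now show that no sequence of slides can change the homotopy class of the encoded walk. Let $R\subseteq G(Y_0)$ be the set of values of words obtained from concatenations of blocks by erasing some positive letters. Put
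$$\Sigma=\{a_c^{-1},\,b_c^{-1},\,a'_c,\,b'_c\mid c\in C\}.$$
Every word over $\Sigma$ is reduced.

**4.4 Lemma.** *Let $g\in R$ be a word over $\Sigma$. Let $\ell$ be an occurrence in $g$ of a letter of type $c$ that is not immediately followed by a letter of type $c$. Then one of the following holds:*

(i) *$\ell=a_c^{-1}$;*

(ii) *$\ell\in\{b_c^{-1},b'_c\}$, and $\ell$ is immediately followed by a letter whose type is adjacent to $c$.*

*Proof.* The word $g$ is obtained from a concatenation $U$ of blocks by erasing positive letters and freely reducing. We regard the letters of $g$ as the surviving letters of $U$. A letter of $\Sigma$ occurs only in blocks of its own type.

Let $e\ne c$ be the type of the letter following $\ell$ in $g$. If there is no such letter, let $e$ be a new symbol adjacent to nothing. Let $I$ be the segment of $U$ strictly between $\ell$ and the next surviving letter, or from $\ell$ to the end of $U$, with $\ell$ excluded. It consists of the rest of the block containing $\ell$, some complete blocks, and a possibly empty initial segment of a block of type $e$. After the erasures, $I$ has value $1$.

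If $\ell=a'_c$ then the exponent sum of $b_c$ in $I$ is $-1$. Erasing positive letters cannot make it zero, so this case does not occur.

Suppose that $\ell\in\{b_c^{-1},b'_c\}$ and $e\not\sim c$. The rest of the block of $\ell$ is $a_c^{-1}$. For $d\ne e$, the exponent sum of $b_d$ in $I$ is zero, so no $b_d$ is erased from $I$. Map $G(Y_0)$ to $G(x,y)$ by
$$a_c\mapsto x,\qquad b_d\mapsto y\quad(d\neq e),\qquad\text{all other letters}\mapsto1 .$$
Every letter in a block of type $e$ goes to $1$. Any other complete block of $I$, after the erasures, goes to $1$ or $yxy^{-1}$ if its type is not $c$. If its type is $c$, it goes to $x^{\varepsilon}(yxy^{-1})^{\varepsilon'}x^{-1}$ with $\varepsilon,\varepsilon'\in\{0,1\}$.

The image of $I$ after the erasures is therefore a word in the free generators $x$ and $yxy^{-1}$ of a subgroup. Because of the initial $a_c^{-1}$, its exponent sum in the first generator is negative. So the image is not $1$, a contradiction. ∎

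Consider a word
$$W=U_1\,\kappa V_1\kappa^{-1}\,U_2\,\kappa V_2\kappa^{-1}\cdots U_m\,\kappa V_m ,$$
where all $U_i$ and $V_i'$ are possibly empty concatenations of blocks and of words $T_c$. In each marking $D$ of $W$, exactly one $\kappa$ is dotted. Let $g(D)$ be the residue of the initial segment preceding it.

**4.5 Lemma.**

(i) *$g(D)\in R$ and $g(D)^{-1}\in R'$. In particular, $g(D)$ is a word over $\Sigma$.*

(ii) *A slide either preserves $g(D)$, or changes the sequence of types of its letters by one replacement of the form*
$$(c)\leftrightarrow(c,c)\qquad\text{or}\qquad(d,e)\leftrightarrow(d,c,e),\ \text{ where } d\sim c\sim e .$$

*Proof.* (i) Put $g=g(D)$ and $G_0=G(Y_0)$, and denote residues by hats. If the $j$-th positive $\kappa$ is dotted then
$$g=\hat U_1(\kappa\hat V_1\kappa^{-1})\hat U_2\cdots\hat U_j,\qquad g^{-1}=\hat V_j(\kappa^{-1}\hat U_{j+1}\kappa)\hat V_{j+1}\cdots\hat V_m .$$
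The subgroups $\kappa^{-1}G_0\kappa$, $G_0$ and $\kappa G_0\kappa^{-1}$ generate their free product. The first expression avoids the first of them, and the second expression avoids the third. Hence $g\in G_0$. Projecting onto $G_0$, we obtain
$$g=\hat U_1\cdots\hat U_j\in R,\qquad g^{-1}=\hat V_j\cdots\hat V_m\in R'.$$
Blocks contain no negative primed letter, so the reduced form of $g$ contains none. By symmetry, it contains no positive unprimed letter.

(ii) If the dot on $\kappa$ moves then, by (S), $g$ is multiplied by a power of $\kappa$. By (i), it is unchanged. If another dot moves and stays on one side of $\dot\kappa$, then $g$ is unchanged, since it can be read off from the other side.

In the remaining case, the new word $\tilde g$ is such that $\tilde gg^{-1}$ is conjugate to a single positive or negative letter. Remove from $g$ and $\tilde g$ their longest common initial segment, and then their longest common terminal segment. This leaves words $u,\tilde u$ over $\Sigma$. The word $\tilde uu^{-1}$ is cyclically reduced and conjugate to $\tilde gg^{-1}$, so it has length one. Thus, interchanging $g$ and $\tilde g$ if necessary, $\tilde g$ arises from $g$ by inserting one letter $\ell$. Let $c$ be its type.

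If a neighbour of $\ell$ has type $c$, we have a replacement of the first kind. Otherwise, apply 4.4 to $\tilde g$, and its primed version to $\tilde g^{-1}$. The first application excludes $\ell=a'_c$, and the second excludes $\ell=a_c^{-1}$. Together they then show that $\ell$ has neighbours on both sides and that their types are adjacent to $c$. ∎

**4.6 Theorem.** *Let $\gamma$ be a closed walk at $o$ with at least two terms. Put $\alpha_0=\Phi(W(\gamma))$ and $\beta_0=\Phi(W^\circ(\gamma))$. The following conditions are equivalent:*

(i) *$\gamma$ is null-homotopic.*

(ii) *$\alpha_0\approx\beta_0$.*

(iii) *$\lambda_0^k\alpha_0=\lambda_0^k\beta_0$ for some $k$.*

*Proof.* (i) ⇒ (ii). The walk $\gamma$ is joined to $(o,o)$ by the replacements in 1.4. The one-term walk $(o)$ can be avoided, since its only neighbour is $(o,o)$. Every replacement between walks with at least two terms inserts or deletes an interior term. Now use 4.3.

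(ii) ⇒ (iii). This is 4.2.

(iii) ⇒ (i). Write each factor of $\lambda_0$ as a reduced word with a dot on its middle letter. Concatenation gives a marked word $L$ with $\Phi(L)=\lambda_0$. Then $L^kW(\gamma)$ and $L^kW^\circ(\gamma)$ are markings of one word, of the form considered in 4.5. By 3.3, they are connected.

For the first marking, the sequence of types of $g(D)$ is $\gamma$ with every term repeated four times. For the second, it is constantly $o$.

Consider sequences of vertices in which consecutive terms are at distance at most two. Such a sequence can be filled in to a walk. The homotopy class of this walk is independent of the choices, because closed walks with at most four steps are null-homotopic. The replacements in 4.5(ii) preserve the distance condition, the end vertices and this homotopy class. Hence $\gamma$ is null-homotopic. ∎

It remains to lift 4.6 from the free quandle to the free spindle.

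**4.7 Proposition.** *From $\gamma$ as in 4.6 one can compute $\lambda,\alpha,\beta\in M(F(Y))$ with the following properties, where $B_\lambda$ is the subquandle of $Q(Y)$ generated by the factors of $\bar\lambda$:*

(i) *If $\gamma$ is null-homotopic then $\lambda^k\alpha=\lambda^k\beta$ for some $k$.*

(ii) *If $\bar\alpha\approx_{B_\lambda}\bar\beta$ then $\gamma$ is null-homotopic.*

*Proof.* The elements of $A_0$ are given by the terms
$$a_c*(b_c*a'_c),\qquad a_c*(b_c*a_d),\qquad a_c*b'_c .$$
Hence those of $A_0'$ and $A$ are given by terms too, and $\lambda_0$ has a natural preimage $\lambda_1\in M(F(Y))$.

Apply 3.1(ii) to $W(\gamma)$ and $W^\circ(\gamma)$ repeatedly, always to the last dot. This expresses $\alpha_0$ and $\beta_0$ as products of elements $h*\ell$, where $\ell$ is a dotted letter and $h$ is the value of the preceding initial segment. Each $h$ is a product of elements of $Y\cup A_0\cup A_0'$; note that $a_cb_ca'_cb_c^{-1}=((a_cb_c)*a'_c)\,a_c$. We thus obtain preimages $\alpha_1,\beta_1\in M(F(Y))$. Among the factors of $\alpha_1$ are $a_o$, $a_o*b_o$ and $\eta*\kappa$, where $\eta$ is a product of terms for elements of $A_0$.

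The elements $\alpha_1,\beta_1$ have the same value. By 2.4(i), $\theta\alpha_1=\theta\beta_1$ for some $\theta$. Such a $\theta$ can be found by enumerating all derivations. Put
$$\lambda=\theta*\lambda_1,\qquad\alpha=\theta*\alpha_1,\qquad\beta=\theta*\beta_1 .$$
Since $\bar\theta$ acts on $Q(Y)$ as an automorphism, (ii) follows from 4.6.

To prove (i), take $k\ge1$ as in 4.6(iii), and put $\mu=\lambda_1^k\alpha_1$, $\nu=\lambda_1^k\beta_1$. Then $\bar\mu=\bar\nu$, and $\theta\mu=\theta\nu$ by 2.1(iii).

We check, using 2.5, that $\mu$ is full. The set $\operatorname{Div}(\mu)$ contains the terms for $A$ and the three factors listed above. So it contains $a_o$, $b_o$, $\kappa$ and the terms for $A_0'$. Suppose that it contains $a_c$ and $b_c$, and let $d\sim c$. The terms for $A_0$ show that it contains $a'_c$, $b'_c$ and $a_d$. The terms $a'_c*(b'_c*a'_d)$ and $a'_d*b_d$ then show that it contains $a'_d$ and $b_d$. As the graph is connected, $Y\subseteq\operatorname{Div}(\mu)$.

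By 2.6, $\theta*\mu=\theta*\nu$, which is the equality $\lambda^k\alpha=\lambda^k\beta$. ∎

## 5. Identities in two variables

**5.1** Put $F=F(p,q)$, $Q=Q(p,q)$, $p_0=p$ and $p_{i+1}=q*p_i$. Substitute distinct terms $p_2,p_3,\dots$ for the letters of a finite set $Y$. In this way, terms over $Y$ are regarded as terms in $p,q$. Further, put
$$z=p_1,\qquad x=z*p,\qquad y=z*(z*p).$$
Let $\rho,\sigma\in M(F)$ be formed from $x,y$ as in 3.4.

Given $\lambda,\alpha,\beta\in M(F(Y))$, define
$$a=\beta*y,\qquad\mu=\lambda\,(\alpha*y)(\beta*\rho),\qquad\nu=\lambda\,(\alpha*y)(\beta*\sigma),$$
$$s=(a*\mu)*p,\qquad t=(a*\nu)*p .$$
Thus $s$ and $t$ are terms in $p,q$, computable from words for $\lambda,\alpha,\beta$. The idea is that the factor $\alpha*y$ can turn $\beta*\rho$ into $\beta*\sigma$, as in 3.4, only after $\alpha$ and $\beta$ have been made equal.

**5.2 Lemma.** *If $\lambda^k\alpha=\lambda^k\beta$ for some $k$, then $a*\mu=a*\nu$ in $M(F)$. Consequently, $s=t$ in $F$.*

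*Proof.* By 3.4, $\rho y=\sigma y$, and so $\mu a=\nu a$. By 2.1(iv), $y\rho=y\sigma$ and $a\mu=a\nu$. Moreover,
$$\lambda^k*\mu=(\lambda^k*\lambda)\,\big((\lambda^k\beta)*(y\rho)\big)=(\lambda^k*\lambda)\,\big((\lambda^k\beta)*(y\sigma)\big)=\lambda^k*\nu .$$
By 2.1(i), $\mu^k$ is a left multiple of $\lambda^k$. Hence $\mu^k*\mu=\mu^k*\nu$, and 2.2 applies. ∎

For the converse, we need a spindle that distinguishes $\alpha*y$ from $\beta*y$.

**5.3** Let $P\subseteq Q$ be the conjugacy class of $p$. Let $N$ be the free group with basis $\{e_\omega\mid\omega\in M(P)\}$. An element $u\in P$ acts on $N$ as the endomorphism $e_\omega\mapsto e_{u\omega}$. An element of $Q\setminus P$ acts as the endomorphism sending everything to $1$. The relations in 1.3 are respected, so $M(Q)$ acts on $N$.

Form the semidirect product of $N$ and $M(Q)$, with multiplication $(n,\omega)(n',\omega')=(n\,\omega(n'),\omega\omega')$. On its subset $S=N\times Q$, define
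$$(n,u)*(n',v)=\big(n\cdot u(n')\cdot((u*v)(n))^{-1},\ u*v\big).$$

**5.4 Lemma.** *$S$ is a spindle.*

*Proof.* Idempotency is immediate. For $f,f'\in S$, the equality $(f*f')f=ff'$ holds in the semidirect product. Hence each of the elements
$$f*(f'*f'')\qquad\text{and}\qquad(f*f')*(f*f'')$$
gives $ff'f''$ when multiplied on the right by $ff'$. The two elements have the same second coordinate. Since $N$ is a group, their first coordinates agree as well. ∎

**5.5 Proposition.** *Let $B$ be a subquandle of $Q(Y)$ containing the factors of $\bar\lambda$. If $s=t$ in $F$ then $\bar\alpha\approx_B\bar\beta$.*

*Proof.* Let $\varphi:F\to S$ be the homomorphism with $\varphi(p)=(e_1,p)$ and $\varphi(q)=(1,q)$. We have $(1,u)*(n,v)=(u(n),u*v)$. Hence $\varphi(u)=(1,\bar u)$ for every term $u$ in $p_1,p_2,\dots$. For every product $\pi$ of such terms,
$$\varphi(\pi*p)=(e_{\bar\pi},\ \bar\pi*p).\tag{1}$$

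The elements $q^ipq^{-i}$, $i\in\mathbb Z$, form a free basis of the subgroup generated by $P$. Each element of $P$ is conjugate in this subgroup to one of them. The basis contains $Y$, $z$ and $p$.

Let $r$ be the retraction of this subgroup onto $G(Y)$ that kills the basis elements outside $Y$. It maps $P$ into $Q(Y)\cup\{1\}$. It induces a homomorphism $r:M(P)\to M(Q(Y))$, in which factors mapped to $1$ are omitted. For $\omega\in M(P)$, let $\deg\omega$ be the exponent sum of $z$ in the value of $\omega$, with respect to the same basis.

Define a homomorphism $\chi$ from $N$ to the symmetric group on $\{1,2,3\}$ by
$$\chi(e_\omega)=\begin{cases}(1\,2)&\text{if }\deg\omega=1\text{ and }r(\omega)\approx_B\bar\beta,\\ (2\,3)&\text{if }\deg\omega=2\text{ and }r(\omega)\approx_B\bar\beta,\\ 1&\text{otherwise.}\end{cases}$$
The set
$$P_B=\{u\in P\mid\deg u=0,\ r(u)\in B\cup\{1\}\}$$
is a subquandle, and $\chi(u(n))=\chi(n)$ for all $u\in P_B$ and $n\in N$. Put $S_B=N\times P_B$, and $\psi(n,u)=\chi(n)$ for $(n,u)\in S_B$. Then:

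- if $f\in S_B$, then $f'\in S_B$ if and only if $f*f'\in S_B$;
- if $f,f'\in S_B$, then $\psi(f*f')=\psi(f)\psi(f')\psi(f)^{-1}$.

Thus a Hurwitz move, in either direction, takes a word over $S_B$ to a word over $S_B$. It also preserves the subgroup generated by the $\psi$-images of the factors.

Now assume that $s=t$ but $\bar\alpha\not\approx_B\bar\beta$. By 2.3,
$$(a*\mu)\,p^i=(a*\nu)\,p^j\quad\text{in }M(F)\tag{2}$$
for some $i,j$. The homomorphism $\varphi$ maps $p$, $\alpha*y$, $\beta*x$, $\beta*y$ and the factors of $\lambda$ into $S_B$. So it maps all factors in (2) into $S_B$.

We have $\alpha*y=(\alpha zz)*p$, $\beta*x=(\beta z)*p$ and $\beta*y=(\beta zz)*p$. By (1), the map $\psi\varphi$ sends $p$, $\alpha*y$ and the factors of $\lambda$ to $1$, while
$$\psi\varphi(\beta*x)=(1\,2),\qquad\psi\varphi(\beta*y)=\psi\varphi(a)=(2\,3).$$
Both factors of $\beta*\rho$ are therefore sent to $(1\,3)$, and both factors of $\beta*\sigma$ to $(1\,2)$. After conjugation by $(2\,3)$, we see that the left side of (2) yields the subgroup generated by $(1\,2)$. The right side yields the subgroup generated by $(1\,3)$. This is a contradiction. ∎

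## 6. The main results

**6.1 Theorem.** *Let $\Pi$ be a finitely presented group. There is an algorithm assigning to every word $w$ in the generators of $\Pi$ two terms $s_w,t_w$ in the variables $p,q$ such that the following conditions are equivalent:*

(i) *$w=1$ in $\Pi$.*

(ii) *The identity $s_w=t_w$ holds in all spindles.*

*Proof.* Take a graph as in 1.5 with fundamental group $\Pi$, and fix closed walks at $o$ representing the generators. Then $w$ determines a closed walk $\gamma$, which we may take to have at least two terms. It is null-homotopic if and only if $w=1$.

Compute $\lambda,\alpha,\beta$ by 4.7, and let $s_w,t_w$ be the terms defined in 5.1. Then (i) implies (ii) by 4.7(i) and 5.2. Conversely, (ii) implies (i) by 5.5 and 4.7(ii). ∎

**6.2 Theorem.** *The free idempotent left distributive groupoid on two or more generators has unsolvable word problem. The set of identities in two variables that follow from left distributivity and idempotency is a many-one complete recursively enumerable set.*

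*Proof.* The set is clearly recursively enumerable. By the Novikov–Boone theorem, there is a finitely presented group to whose word problem the halting problem is many-one reducible (see [21, Chapter 12]). Apply 6.1 to this group. Finally, $F(p,q)$ is a retract of $F(X)$ whenever $|X|\ge2$. ∎

**6.3 Corollary.** *Some identity in two variables holds in all finite spindles but not in all spindles. Thus $F(p,q)$ is not residually finite, and the variety of spindles is not generated by its finite members.*

*Proof.* We use McKinsey's argument [16]. If there were no such identity, a simultaneous search for a derivation and for a finite counterexample would solve the word problem of $F(p,q)$. ∎

Idempotency can be weakened to the *left idempotent* law $(x*x)*y=x*y$, studied together with left distributivity in [10].

**6.4 Corollary.** *Let $\mathcal V$ be a variety of left distributive left idempotent groupoids that contains all spindles. Then the set of identities of $\mathcal V$ in two variables is undecidable.*

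*Proof.* If $w\ne1$ then $s_w=t_w$ fails in a spindle, hence in $\mathcal V$.

Let $w=1$ and $S\in\mathcal V$. The map $f(b)=b*b$ on $S$ satisfies $f(b)*c=b*c$ and $f(b*c)=b*f(c)$. Identify $b$ and $c$ whenever $f^i(b)=f^j(c)$ for some $i,j\geq 0$. This is a congruence, the quotient $S_0$ is a spindle, and congruent elements have the same left translation. So $M(S_0)$ acts on $S$. By 5.2, $a*\mu=a*\nu$ in $M(F)$, and therefore $s_w=t_w$ holds in $S$.

Thus 6.1 remains true with $\mathcal V$ in place of the class of spindles. ∎

**6.5 Remark.** The equality $\mu a=\nu a$ in the proof of 5.2 holds without any hypothesis, and it implies $(a*\mu)a=(a*\nu)a$. So the identity $s_w=t_w$ holds, for every $w$, in each spindle whose left translations are onto. In particular, it holds in all left distributive quasigroups and for conjugation in all groups. Consequently, no algorithm decides which of the identities common to these structures follow from left distributivity and idempotency.
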